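\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{On zeros and signs of character values of symmetric groups at permutations of bounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lmb}{\lambda}
\newcommand{\emp}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{eg}{Example}

\begin{document}
\maketitle

We prove that almost all irreducible characters of $S_n$ are nonzero at any given permutation of bounded order which moves at most $n^{1-\eps}$ points.
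We also show that the signs of these values undergo a phase transition when the number of cycles of even length passes $\sqrt n$, and are equidistributed beyond it.
For products of transpositions we find the limit law throughout the transition.

\section{Introduction}
The Murnaghan--Nakayama formula expresses a character value of a symmetric group as a signed sum of character values of smaller symmetric groups.
Watanabe \cite{Wa}, starting from a coincidence in the column of transpositions, used Bernstein's creation operators to obtain different sums of this kind, in particular for classes with many cycles of the same length.
Because of cancellation, neither formula tells us whether a value is positive, negative or zero.

Two conjectures describe what should happen in the table as a whole.
Miller and Scheinerman \cite{MS} conjecture that the proportion of zeros is asymptotic to $2/\log n$, and the computations of Miller \cite{Mi} suggest that half of the remaining entries are positive.
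Peluse and Soundararajan \cite{PS} counted the zeros forced by hook lengths, which gives the conjectured lower bound.
In the other direction, \cite{PS} and \cite{DHLO} point out that it has not even been excluded that almost all entries vanish.

One can ask the same questions for a single column.
For a fixed permutation they can be answered with the asymptotic theory of Kerov, Biane and \'Sniady \cite{Bi,IO,Sn}.
For permutations of large support there are strong upper bounds \cite{FS,LS}, but these say nothing about zeros or signs.
Support $\sqrt n$ is a natural barrier. A normalized character value at a permutation moving $k$ points is a polynomial of degree $k$ in each row length, while a row of a random diagram ranges over only about $\sqrt n$ values.

The purpose of this paper is to pass this barrier for permutations of bounded order, and to reach support $n^{1-\eps}$.
We show that in \emph{every} such column the proportion of zeros is at most a negative power of $n$.
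The signs are equidistributed if the permutation has much more than $\sqrt n$ cycles of even length.
If it has much fewer, they obey a product rule, and for instance almost all values at a square are positive.
The columns covered include, for large $n$, all the candidates for zero-free columns left by Defant, Hariharan, Lau and Ono \cite{DHLO}.
We do not prove the conjectures for the whole table, since a typical class has long cycles.

Section 2 recalls some facts on normalized characters and states the results.
In section 3 we build a Schur function by creation operators and bound all Taylor coefficients of its logarithm.
In section 4 we evaluate the first coefficients for a random diagram.
Zeros are treated in section 5 and signs in section 6.

\section{Irreducible characters of symmetric groups}
\subsection{Preliminaries}
Let $\chi_\lmb(\mu)$ be the value of the irreducible character indexed by $\lmb$ at cycle type $\mu$, and let $h(\lmb)$ be the largest hook length of $\lmb$.
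Proportions, probabilities and the words ``almost all'' refer to the uniform measure on the $p(n)$ partitions of $n$.
For symmetric functions we follow \cite{Mac}.

As in \cite{Wa}, the \textit{maya diagram} of $\lmb$ is $[a_1,a_2,\ldots]$ with $a_i=\lmb_i-i$.
Let $A^+$ be the set of positive numbers $a_i+\frac12$, and let $A^-$ be the corresponding set for the conjugate partition $\lmb'$.
Partitions correspond in this way to pairs of finite sets of positive half-integers with $|A^+|=|A^-|$. For $j\ge1$ put
\[
P_j(\lmb)=\sum_{i\ge1}\Bigl((a_i+\tfrac12)^j-(-i+\tfrac12)^j\Bigr)=\sum_{z\in A^+}z^j-\sum_{z\in A^-}(-z)^j .
\]
Then $P_1(\lmb)=|\lmb|$ and $P_j(\lmb')=(-1)^{j-1}P_j(\lmb)$.
The functions $P_j$ are algebraically independent, and we give $P_j$ the \textit{weight} $j+1$.
Define polynomials $R_j$ in the $P_i$, homogeneous of weight $j$, by requiring that the formal series
\begin{equation}
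H(z)=z\exp\Bigl(-\sum_{j\ge1}P_jz^{-j-1}\Bigr)\quad\text{and}\quad z+\sum_{j\ge2}R_jz^{1-j}
\label{free}
\end{equation}
be compositional inverses.
They are the top weight parts of the free cumulants of $\lmb$.
The difference $R_{t+1}-P_t$ is a polynomial in $P_1,\ldots,P_{t-1}$, and $R_2=P_1$, $R_3=P_2$, $R_4=P_3-\frac32P_1^2$.

Fix an integer $K\ge2$. For $m=(m_2,\ldots,m_K)\in\ZZ_{\ge0}^{K-1}$ put
\[
|m|=\sum_t m_t,\quad \|m\|=\sum_t tm_t,\quad w(m)=\|m\|-|m|,\quad \ev(m)=\sum_{t\text{ even}}m_t ,
\]
and write $\ee_2,\ldots,\ee_K$ for the unit vectors.
Let $\mu_m=K^{m_K}\cdots2^{m_2}1^{n-\|m\|}$ and $(n)_k=n(n-1)\cdots(n-k+1)$.
For $|\lmb|=n$ let
\[
\Ch_m(\lmb)=(n)_{\|m\|}\,\chi_\lmb(\mu_m)/\chi_\lmb(1^n),
\]
which is taken to be $0$ if $\|m\|>n$. In variables $x=(x_2,\ldots,x_K)$ define
\[
Z_\lmb(x)=\sum_m\Ch_m(\lmb)\frac{x^m}{m!},\qquad \log Z_\lmb(x)=\sum_{\alpha\ne0}\kappa_\alpha(\lmb)x^\alpha .
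\]
By Frobenius' formula, $Z_\lmb$ is $n!/\chi_\lmb(1^n)$ times the Schur function $s_\lmb$ specialized at $p_1=1$, $p_t=tx_t$ for $2\le t\le K$, and $p_t=0$ for $t>K$.

The following facts are known. See \cite{IO,Bi} for the polynomiality and for (ii), and \cite{Sn,DFS} for the weight bound and for (iii).

\begin{thm}\label{known}
\textup{(i)} $\kappa_\alpha$ is a polynomial in the $P_j$ of weight at most $w(\alpha)+2$.

\textup{(ii)} The part of $\kappa_{\ee_t}=\Ch_{\ee_t}$ of weight $t+1$ is $R_{t+1}$.

\textup{(iii)} The part of $\Ch_{\ee_s}\Ch_{\ee_t}-\Ch_{\ee_s+\ee_t}$ of weight $s+t$ is
\[
Q_{st}=\sum_{j\ge1}\frac{st}{j}\sum_{\substack{b_1+\cdots+b_j=s\\ c_1+\cdots+c_j=t}}R_{b_1+c_1}\cdots R_{b_j+c_j},
\]
where the $b_i$ and $c_i$ are positive integers.
\end{thm}

\subsection{A motivating phenomenon}
The column of transpositions in the table of $S_6$, from which \cite{Wa} sets out, has five positive entries, five negative entries and one zero.
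The balance has a simple reason: conjugation of partitions reverses the sign at every odd permutation.

For even permutations there is no such symmetry, and the balance can fail completely.
At a product of two transpositions one has
\[
\Ch_{2\ee_2}=P_2^2-4\,\Ch_{\ee_3}-2n(n-1).
\]
For a random $\lmb$ the first term has order $n^{5/2}$ and the others have order $n^2$ (see section 4).
Thus almost all entries of this column are positive.
If signs are to be equidistributed in the whole table, this bias should disappear as more transpositions are added.
We shall see exactly when and how it does.

\subsection{Main results}
Fix $0<\eps\le\frac12$ and put $N=\sqrt{6n}/\pi$.

\begin{thm}\label{zeros}
There is $\delta=\delta(K,\eps)>0$ such that, for every $m$ with $\|m\|\le n^{1-\eps}$,
\[
\#\{\lmb:\ \chi_\lmb(\mu_m)=0\}=O_{K,\eps}\bigl(n^{-\delta}p(n)\bigr).
\]
\end{thm}

\begin{thm}\label{signs}
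Let $n\to\infty$ and let $m=m(n)$ satisfy $\|m\|\le n^{1-\eps}$.
\begin{itemize}
\item[\textup{(i)}] If $\ev(m)/N\to0$, then for almost all $\lmb$
\[
\sgn\chi_\lmb(\mu_m)=\prod_{t\text{ even}}\bigl(\sgn\chi_\lmb(t\,1^{n-t})\bigr)^{m_t}.
\]
In particular, if $\mu_m$ is the cycle type of a square, then almost all $\chi_\lmb(\mu_m)$ are positive.
\item[\textup{(ii)}] If $\ev(m)/N\to\infty$, then the proportions of positive and of negative values $\chi_\lmb(\mu_m)$ both tend to $\frac12$.
\item[\textup{(iii)}] If $\ev(m)=m_2$ is even and $m_2/N\to\beta\in(0,\infty)$, then the proportion of negative values tends to
\[
\frac1{\sqrt{2\pi}}\int_0^{2\sqrt\beta}e^{-y^2/2}\,dy .
\]
\end{itemize}
\end{thm}

\begin{eg}
Take a permutation of order $6$ with $\lfloor n^{0.99}\rfloor$ cycles of length $3$, an even number $b$ of transpositions, and no other nontrivial cycles.
Almost no irreducible character vanishes at it, for any $b\le n^{0.99}$.
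The limiting proportion of negative values is $0$ for $b\sim n^{0.49}$, is $0.341\ldots$ for $b\sim N/4$, and is $\frac12$ for $b\sim n^{0.51}$.
\end{eg}

\section{Creation operators and the logarithm of a Schur function}
Theorem \ref{known} controls each $\kappa_\alpha$ separately.
Since we shall extract coefficients of $Z_\lmb$ of very large degree, we need a bound which is uniform in $\alpha$.

\begin{thm}\label{logbound}
There is $C=C(K)$ such that $|\kappa_\alpha(\lmb)|\le C^{|\alpha|}h(\lmb)^{w(\alpha)+2}$ for all $\alpha\neq0$ and all $\lmb\ne\emp$.
\end{thm}

For a finite set $S=\{l_1>\cdots>l_r\}$ of nonnegative integers, let $Z_S=Z_\lmb$ and $n_S=|\lmb|$, where $\lmb_i=l_i-r+i$.
Adjoining a new element $b$ to $S$ amounts, up to sign, to applying the Bernstein operator $B_{b-r}$ to $s_\lmb$ (\cite[\S3]{Wa}).
We record its effect by
\[
F_S(b)=\log\bigl(Z_{S\cup\{b\}}/Z_S\bigr)\qquad(b\notin S).
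\]
Let $E=\sum_t tx_t\,\partial/\partial x_t$.

\begin{lem}\label{darboux}
For distinct $a,b\notin S$ we have
\[
F_{S\cup\{a\}}(b)=F_S(b)+\log\Bigl(1-E\,\frac{F_S(b)-F_S(a)}{b-a}\Bigr).
\]
\end{lem}

\begin{proof}
Restore the variable $p_1=y$ by putting $W_S=y^{n_S}Z_S(x_2y^{-2},\ldots,x_Ky^{-K})$.
The complete symmetric functions satisfy $\partial h_l/\partial p_1=h_{l-1}$.
Hence, by the Jacobi--Trudi formula, $W_S$ is a nonzero constant times the Wronskian in $y$ of the $h_l$ with $l\in S$.
Jacobi's identity for Wronskians gives
\[
W_S\,W_{S\cup\{a,b\}}=\mathrm{const}\cdot W_{S\cup\{a\}}W_{S\cup\{b\}}\;\frac{\partial}{\partial y}\log\frac{W_{S\cup\{b\}}}{W_{S\cup\{a\}}}.
\]
At $y=1$ the last factor equals $b-a-E(F_S(b)-F_S(a))$.
Setting $x=0$ shows that the constant is $1/(b-a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logbound}]
Put $h=h(\lmb)$ and $r=\ell(\lmb)\le h$, so that $\lmb$ corresponds to a set $\{l_1,\ldots,l_r\}\subset\{0,\ldots,h\}$.
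For a polynomial $f(b)=\sum c_ib^i$ let $|f|_h=\sum|c_i|(2h)^i$.
This norm is submultiplicative, and for $0\le a\le h$ we have
\begin{equation}
|f(a)|\le|f|_h,\qquad \Bigl|\frac{f(b)-f(a)}{b-a}\Bigr|_h\le\frac{|f|_h}{h}.
\label{divdiff}
\end{equation}
To a series $f=\sum f_\alpha(b)x^\alpha$ with polynomial coefficients we attach
\[
f^\sharp(u)=\sum_\alpha|f_\alpha|_h\,h^{-w(\alpha)}u^{\|\alpha\|}.
\]
Writing $\preceq$ for coefficientwise inequality, we have $(fg)^\sharp\preceq f^\sharp g^\sharp$ and $(Ef)^\sharp=u\,\partial_uf^\sharp$.

We begin with a single row. Considering the cycle through the last letter gives
\[
Z_{(b)}=Z_{(b-1)}+\sum_t t\,(b-1)_{t-1}\,x_tZ_{(b-t)} .
\]
Let $c^{-1}=\sum_{t=2}^Kt2^t$. On the polydisc $|x_t|\le ch^{1-t}$, induction shows that $|Z_{(b)}/Z_{(b-1)}-1|\le\frac12$ for $1\le b\le h$, and so $|F_\emp(b)|\le h$.
By Cauchy's estimate, the coefficient of $x^\alpha$ in $F_\emp(b)$ has modulus at most $c^{-|\alpha|}h^{1+w(\alpha)}$ for $b=0,\ldots,h$.

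This coefficient is a polynomial in $b$ of degree at most $\|\alpha\|$.
Let $d=\min(\|\alpha\|,h)$ and interpolate it at the nodes $i\lfloor h/d\rfloor$, $0\le i\le d$.
The interpolant agrees with it on all of $\{0,\ldots,h\}$.
Since $\lfloor h/d\rfloor\ge h/2d$, the norms of the Lagrange basis polynomials add up to at most $(6d)^d2^d/d!\le(12e)^d$.
We obtain a series $f_0$ such that $f_0(b)=F_\emp(b)$ for $b=0,\ldots,h$ and
\[
f_0^\sharp\preceq h\,g,\qquad g(u)=\sum_{\alpha\ne0}c^{-|\alpha|}(12e\,u)^{\|\alpha\|}.
\]
The series $g$ converges near $0$ and depends only on $K$.

Now we add the rows one by one. Define
\[
f_{i+1}(b)=f_i(b)+\log\Bigl(1-E\,\frac{f_i(b)-f_i(l_{i+1})}{b-l_{i+1}}\Bigr).
\]
By Lemma \ref{darboux}, $f_i(b)=F_{\{l_1,\ldots,l_i\}}(b)$ for the integers $b\in[0,h]$ other than $l_1,\ldots,l_i$.
Put $v_i=h^{-1}u\,\partial_uf_i^\sharp$. By (\ref{divdiff}) we have $f_{i+1}^\sharp\preceq f_i^\sharp-\log(1-v_i)$, and hence
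\begin{equation}
v_{i+1}\preceq v_i+\frac1h\cdot\frac{u\,\partial_uv_i}{1-v_i}.
\label{euler}
\end{equation}
Let $v=ug'(u)$, and let $V(s,u)$ be the power series in $u$ without constant term which is determined by
\[
V=v\bigl(u\,e^{s/(1-V)}\bigr).
\]
Implicit differentiation gives $\partial_sV=u\,\partial_uV/(1-V)$.
The coefficient of each power of $u$ in $V$ is an entire function of $s$ with nonnegative Taylor coefficients, so it is increasing and convex for $s\ge0$.
Thus $V(s,\cdot)+h^{-1}\partial_sV(s,\cdot)\preceq V(s+h^{-1},\cdot)$.
Since $v_0\preceq v=V(0,\cdot)$, (\ref{euler}) yields
\[
v_i\preceq V(i/h,\cdot)\preceq V(1,\cdot)\qquad(i\le r).
\]
By the implicit function theorem $V(1,u)$ converges near $0$, so $V(1,u_0)\le1$ for some $u_0\in(0,1)$ depending only on $K$.
Therefore $f_i^\sharp(u_0)\le hv_i(u_0)\le h$.
Finally $\log Z_\lmb=\sum_{i<r}f_i(l_{i+1})$, and so $|\kappa_\alpha(\lmb)|\,h^{-w(\alpha)}u_0^{\|\alpha\|}\le h^2$.
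\end{proof}

\begin{rem}
For one row and $K=2$, $Z_\lmb$ is a matching polynomial, and the induction on ratios is that of Heilmann and Lieb \cite{HL}.
For general $\lmb$ and $K=2$ it is a Wronskian Hermite polynomial up to normalization \cite{BDS}.
Lemma \ref{darboux} is a form of the Darboux--Crum transformation, and the comparison with $V$ is Cauchy's method of majorants.
\end{rem}

\section{Typical diagrams}
From now on $n$ is large, and $X\lesssim Y$ means $|X|\le(\log n)^{C}Y$ with $C$ depending only on $K$ and $\eps$.
Put $\bar P_j=0$ for even $j$, and
\[
\bar P_j=2\Bigl(\frac{\sqrt6}{\pi}\Bigr)^{j+1}\int_0^\infty\frac{y^j\,dy}{1+e^y}\qquad\text{for odd }j .
\]
These numbers describe Vershik's limit shape \cite{Ve}. One has $\bar P_1=1$ and $\bar P_3=21/5$.

\begin{defn}
A partition $\lmb$ of $n$ is typical if $h(\lmb)\le\sqrt n(\log n)^3$ and
\[
\bigl|n^{-(j+1)/2}P_j(\lmb)-\bar P_j\bigr|\le n^{-1/4}(\log n)^{2j+3}\qquad(1\le j\le4K/\eps).
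\]
\end{defn}

The next lemma is standard (cf.\ \cite{Fr,Pi}). We include a proof because we need the value of a constant.

\begin{lem}\label{random}
\textup{(i)} With probability $1-O(1/n)$, $\lmb$ satisfies the inequalities in the definition even with their right-hand sides halved.

\textup{(ii)} For fixed $i$ and $1\le g\le\sqrt n$, the probability that $\lmb_i-\lmb_{i+1}<g$ is $O(g/\sqrt n)$. Moreover $\lmb_1/\sqrt n\to\infty$ in probability.

\textup{(iii)} Every nontrivial linear combination of the variables $n^{-j/2-1/4}P_j$ with $j$ even converges in law to a nondegenerate centered normal variable.
For $n^{-5/4}P_2$ the variance of the limit is $\frac{64}5\cdot\frac{\sqrt6}\pi$.
\end{lem}

\begin{proof}
Put each positive half-integer $z$ into $A^+$, and likewise into $A^-$, with probability $1/(1+e^{z/N})$, all choices being independent.
Conditioned on $|A^+|=|A^-|$ and on the sum of all elements being $n$, this is the uniform measure.
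The condition has probability $p(n)e^{-n/N}\prod_z(1+e^{-z/N})^{-2}$, which is at least $n^{-O(1)}$ by the Hardy--Ramanujan formula.
In the independent model, outside an event of probability $\exp(-c\log^2n)$, no element exceeds $N\log^2n$ and, by Hoeffding's inequality, each of the relevant $P_j$ is within $O(n^{j/2+1/4}(\log n)^{2j+2})$ of $n^{(j+1)/2}\bar P_j$. This proves (i).

For an integer $g$, the probability that $\lmb_i-\lmb_{i+1}\ge g$ is $p(n-ig)/p(n)=1-O(g/\sqrt n)$. The statement about $\lmb_1$ is contained in \cite{EL}.

For (iii), condition on $A^+\cap A^-$ and on the symmetric difference $U$ of $A^+$ and $A^-$.
Then $A^+\setminus A^-$ is a uniformly random half of $U$, and the linear combination equals $n^{-1/4}\sum_{z\in U}\pm f(z/\sqrt n)$ for a nonconstant polynomial $f$.
By the argument for (i), in probability,
\[
\frac1N\sum_{z\in U}(z/N)^j\longrightarrow2\int_0^\infty\frac{y^je^y\,dy}{(1+e^y)^2}\qquad(j\ge0).
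\]
With probability tending to $1$ every $f(z/\sqrt n)$ is bounded by a power of $\log n$.
So the central limit theorem for sampling without replacement \cite{Ha} applies, with variance asymptotic to $n^{-1/2}\sum_{z\in U}(f(z/\sqrt n)-\bar f)^2$, where $\bar f$ is the average over $U$.
This tends to a positive constant.
The limits above are $1$, $\pi^2/3$ and $7\pi^4/15$ for $j=0,2,4$. Hence for $f(y)=y^2$ the constant is $(\sqrt6/\pi)^5(7\pi^4/15-\pi^4/9)=\frac{64}5\cdot\frac{\sqrt6}\pi$.
\end{proof}

Let $\bar R_j$ and $q_{st}$ be the values of $R_j$ and $Q_{st}$ at $(P_i)=(\bar P_i)$, and put $r_t=\bar R_{t+1}$.
Then $\bar R_2=1$ and $\bar R_4=27/10$, so that
\[
q_{22}=4\bar R_4+2\bar R_2^2=64/5 .
\]
Both main theorems depend on the following positivity.

\begin{lem}\label{positive}
We have $r_t>0$ for odd $t$. The matrix $(q_{st})$, with $s,t\le K$ even, is positive definite and has positive entries.
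\end{lem}

\begin{proof}
We claim that $\bar R_j=\int y^{j-2}d\sigma(y)$ for all $j\ge2$, for some positive measure $\sigma$ on $\RR$.
Suppose this is known. The $\bar R_j$ with $j$ odd vanish by symmetry, and those with $j$ even are positive because $\bar R_4>0$.
Hence $r_t>0$ and $q_{st}>0$. Moreover, in terms of complete symmetric polynomials,
\[
\sum_{s,t}q_{st}c_sc_t=\sum_{j\ge1}\frac1j\int\Bigl(\sum_t t\,c_t\,h_{t-j}(y_1,\ldots,y_j)\Bigr)^2d\sigma(y_1)\cdots d\sigma(y_j).
\]
The term with $j=\max\{t:c_t\ne0\}$ is positive, so the matrix is positive definite.

By homogeneity we may omit the factor $(\sqrt6/\pi)^{j+1}$ from $\bar P_j$ in proving the claim.
The digamma function $\psi$ satisfies
\[
\psi(w+\tfrac12)=\log w+2\int_0^\infty\frac{y\,dy}{(y^2+w^2)(e^{2\pi y}+1)}\qquad(\Re w>0).
\]
Thus the series $H(z)$ in (\ref{free}) is the asymptotic expansion of $2\pi i\exp\psi(\frac12+\frac z{2\pi i})$ as $z\to i\infty$. We now invert this function.

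For real $y\neq0$ we have $|\Im\psi(iy)|=\frac1{2|y|}+\frac\pi2\coth\pi|y|>\frac\pi2$, and $|\psi(w)|\to\infty$ as $w\to0$ or $w\to\infty$ in the closed right half-plane.
So the number of solutions of $\psi(w)=s$ with $\Re w>0$, counted with multiplicity, is constant on the strip $|\Im s|<\pi/2$. We also have
\begin{equation}
\Im\psi(w)=\Im w\cdot\sum_{k\ge0}|w+k|^{-2}.
\label{impsi}
\end{equation}
For real $s$ all solutions are therefore real, and as $\psi'>0$ on $(0,\infty)$ their number is one.
Hence there is a holomorphic map $g$ from the right half-plane to itself with $\psi(g(v))=\log v$.

Put $u(v)=v+\frac12-g(v)$. In the right half-plane $e^{\psi(w)}$ is bounded for bounded $w$ and equals $w-\frac12+O(1/w)$ for large $w$. So $u$ is bounded.
If $\Re w\ge\frac12$, then (\ref{impsi}) gives
\[
|\Im\psi(w)|\le|\Im\psi(\tfrac12+i\Im w)|=\tfrac\pi2\tanh\pi|\Im w|<\tfrac\pi2,
\]
so that $\Re e^{\psi(w)}>0$. Consequently, when $v$ approaches a point of the imaginary axis, every limit point of $g(v)$ has real part less than $\frac12$.
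The minimum principle now shows that $\Re u\ge0$.

The function $2\pi i\,u(z/2\pi i)$ therefore has nonnegative imaginary part on the upper half-plane, and by (\ref{free}) its asymptotic expansion as $z\to i\infty$ is $-\sum_{j\ge2}\bar R_jz^{1-j}$.
By the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Ak}, the numbers $\bar R_2,\bar R_3,\ldots$ in such an expansion are the moments of a positive measure.
\end{proof}

\begin{rem}
The claim says that the transition measure of Vershik's shape is freely infinitely divisible. Proving such a property by continuing an inverse function is the method of Bercovici and Voiculescu \cite{BV}.
\end{rem}

We rescale the variables by $x_t=n^{-(t-1)/2}\xi_t$ and write
\[
\Phi_\lmb(\xi)=\log Z_\lmb(x)=n\,\varphi(\xi),\qquad\varphi(\xi)=\sum_{\alpha\ne0}\varphi_\alpha\xi^\alpha,\qquad\varphi_t=\varphi_{\ee_t}.
\]
Then \emph{$\chi_\lmb(\mu_m)$ is a positive multiple of the coefficient $[\xi^m]e^{\Phi_\lmb}$}.

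\begin{prop}\label{coeff}
There is $C=C(K)$ such that the following hold for typical $\lmb$.
\begin{itemize}
\item[\textup{(i)}] $|\varphi_\alpha|\le(\log n)^{C|\alpha|}$ for all $\alpha$. This needs only $h(\lmb)\le2\sqrt n(\log n)^3$.
\item[\textup{(ii)}] $\varphi_t-r_t\lesssim n^{-1/4}$ for odd $t$, and $\partial_s\partial_t\varphi(0)+q_{st}\lesssim n^{-1/4}$ for even $s,t$.
\item[\textup{(iii)}] $\varphi_\alpha\lesssim n^{-1/4}$ if $\ev(\alpha)$ is odd and $|\alpha|\le2/\eps+1$.
\end{itemize}
Moreover, for even $t$ and random $\lmb$, $n^{1/4}\varphi_t$ converges in law to a nondegenerate centered normal variable, whose variance for $t=2$ is $q_{22}\sqrt6/\pi$.
\end{prop}

\begin{proof}
We have $\varphi_\alpha=n^{-(w(\alpha)+2)/2}\kappa_\alpha(\lmb)$. So (i) follows from Theorem \ref{logbound}, and (ii) from Theorem \ref{known}.
If $\ev(\alpha)$ is odd, then $\kappa_\alpha(\lmb')=-\kappa_\alpha(\lmb)$, so every monomial of $\kappa_\alpha$ contains some $P_j$ with $j$ even. This gives (iii).
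It also shows that, for even $t$ and typical $\lmb$, $n^{1/4}\varphi_t$ differs by $o(1)$ from a fixed linear combination of the $n^{-j/2-1/4}P_j$ with $j\le t$ even, in which the coefficient for $j=t$ is $1$.
Lemma \ref{random} completes the proof.
\end{proof}

\section{Zeros}
To prove Theorem \ref{zeros} we do not evaluate $\chi_\lmb(\mu_m)$.
We first show that, in a suitable normalization, the largest of the values $\chi_\lmb(\mu_{m-\alpha})$ occurs at a bounded $\alpha$.
We then show that this value is detected in the column $\mu_m$ itself by small changes of the first $K$ rows of $\lmb$.

Let $\lmb$ be typical and $\|m\|\le n^{1-\eps}$. Put $\rho=n^{-\eps/3}$, so that $\rho\ge n^{-1/6}$.
For a formal series $g=\sum g_\alpha\xi^\alpha$ let
\[
\LL(g)=[\xi^m]\bigl(g\,e^{\Phi_\lmb}\bigr),\qquad\|g\|_\rho=\sum_\alpha|g_\alpha|\rho^{|\alpha|}.
\]
We have $\LL(\xi^m)=1$, and $\LL(\xi^\alpha)=0$ unless $\alpha\le m$ componentwise. Hence
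\[
M=\max_\alpha|\LL(\xi^\alpha)|\,\rho^{-|\alpha|}
\]
exists and is positive, and $|\LL(g)|\le M\|g\|_\rho$.

\begin{lem}\label{depth}
There is $D=D(K)$ such that, for large $n$, the maximum defining $M$ is attained at some $\alpha$ with $|\alpha|<D$.
\end{lem}

\begin{proof}
We use reduction modulo a Jacobian ideal, as in the theory of oscillatory integrals.
Apply $\xi_t\partial_t$ to $\xi^\alpha e^{n\varphi}$ and take the coefficient of $\xi^m$. This gives
$n\,\LL(\xi^\alpha\xi_t\partial_t\varphi)=(m_t-\alpha_t)\LL(\xi^\alpha)$. Since $m_t/n\le\rho^3$, we get
\begin{equation}
|\LL(\xi^\alpha\,\xi_t\partial_t\varphi)|\le M\rho^{|\alpha|+3}.
\label{parts}
\end{equation}
Define homogeneous polynomials
\[
G_t=r_t\xi_t\quad(t\text{ odd}),\qquad G_t=-\xi_t\sum_{s\text{ even}}q_{st}\xi_s\quad(t\text{ even}).
\]
By Proposition \ref{coeff},
\[
\|\xi_t\partial_t\varphi-G_t\|_\rho\lesssim n^{-1/4}\rho+\rho^{1+\deg G_t},
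\]
so this norm is $o(\rho^{\deg G_t})$. Together with (\ref{parts}) this shows that
$\LL(\xi^\alpha G_t)=o(M\rho^{|\alpha|+\deg G_t})$, uniformly in $\alpha$, $m$ and $\lmb$.

By Lemma \ref{positive}, the $r_t$ with $t$ odd and all principal minors of $(q_{st})$ are nonzero.
Thus the origin is the only common complex zero of $G_2,\ldots,G_K$.
By the Nullstellensatz there is $D$ such that each monomial of degree $D$ has the form $\sum_tA_tG_t$, with $A_t$ homogeneous of degree $D-\deg G_t$.
Multiplying these finitely many identities by monomials, we find $\LL(\xi^\alpha)=o(M\rho^{|\alpha|})$ uniformly for $|\alpha|\ge D$.
\end{proof}

\begin{lem}\label{grid}
Let $\Pi$ be a polynomial in $k$ variables of degree at most $\Delta$, with a coefficient of modulus at least $B>0$.
Then $|\Pi(d)|\ge B(4R)^{-k\Delta}$ for all but a proportion $2k\Delta/R$ of the points $d\in\{0,\ldots,R-1\}^k$.
\end{lem}

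\begin{proof}
Let $k=1$ and $\Pi(d)=c\prod_i(d-z_i)$. Then $B\le2^\Delta|c|\prod_i\max(1,|z_i|)$.
All but at most $2\Delta$ of the points $d$ have distance at least $1$ from every $z_i$, and for these $|d-z_i|\ge\max(1,|z_i|)/2R$.
The general case follows by specializing one variable at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $\delta>0$ be small in terms of $K$ and $\eps$, and put $R=\lceil n^\delta\rceil$.
The constants $C_1,C_2,\ldots$ below depend only on $K$.
Call $\lmb$ \textit{good} if it is typical and $\lmb_i-\lmb_{i+1}\ge n^{1/2-\delta}$ for $i\le K$.
By Lemma \ref{random}, all but $O(n^{-\delta}p(n))$ partitions are good.

Fix a good $\lmb$. For $d\in\{0,\ldots,R-1\}^{K-1}$ put $d_K=-d_1-\cdots-d_{K-1}$, and let $\lmb+d$ be the partition of $n$ obtained by adding $d_i$ to $\lmb_i$ for $i\le K$.
Let $\Psi=\Phi_{\lmb+d}-\Phi_\lmb=\sum_\alpha\Psi_\alpha(d)\xi^\alpha$.
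Then $\chi_{\lmb+d}(\mu_m)$ is a positive multiple of $\LL(e^\Psi)$.

We have
\begin{equation}
P_j(\lmb+d)-P_j(\lmb)=\sum_{i\le K}\Bigl((a_i+\tfrac12+d_i)^j-(a_i+\tfrac12)^j\Bigr),
\label{move}
\end{equation}
with $a_i\lesssim\sqrt n$ and $P_j(\lmb)\lesssim n^{(j+1)/2}$ for bounded $j$.
By Theorem \ref{known} (i), $\Psi_\alpha(d)$ is therefore a polynomial in $d$ without constant term, of degree bounded in terms of $\alpha$, and
\begin{equation}
[d^\beta]\,\Psi_\alpha\lesssim n^{(1-|\beta|)/2}\qquad\text{for bounded }\alpha .
\label{psi}
\end{equation}
Let $L_t(d)$ be the linear part of $\Psi_{\ee_t}(d)$.
Since $\kappa_{\ee_t}-P_t$ is a polynomial in $P_1,\ldots,P_{t-1}$, (\ref{move}) shows that the determinant of the linear forms $L_2,\ldots,L_K$ is
\[
\pm K!\prod_{i<j\le K}\frac{a_i-a_j}{\sqrt n}.
\]
Its modulus is at least $n^{-C_1\delta}$.

Write $e^\Psi=\sum_\alpha c_\alpha(d)\xi^\alpha$, and consider the square matrix $\Gamma=([d^\beta]c_\alpha)$ indexed by $|\alpha|,|\beta|<D$.
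By (\ref{psi}) its entries are $\lesssim1$, and they change by $\lesssim n^{-1/2}$ if every $\Psi_\alpha$ is replaced by its linear part.
After this replacement $c_\alpha$ has degree $|\alpha|$, with top homogeneous part $\prod_tL_t^{\alpha_t}/\alpha_t!$.
So the new matrix is block triangular, and its determinant is a nonzero constant times a power of the determinant above.
If $\delta$ is small, it follows that $\Gamma$ is invertible and that the entries of $\Gamma^{-1}$ have modulus at most $n^{C_2\delta}$.

By Lemma \ref{depth}, $|\LL(\xi^\alpha)|\ge M\rho^{D-1}$ for some $|\alpha|<D$. Hence the polynomial
\[
\Pi(d)=\sum_{|\alpha|<D}c_\alpha(d)\,\LL(\xi^\alpha),
\]
whose degree is bounded in terms of $K$, has a coefficient of modulus at least $n^{-C_3\delta}M\rho^{D-1}$.
By Lemma \ref{grid},
\begin{equation}
|\Pi(d)|\ge n^{-C_4\delta}M\rho^{D-1}
\label{lower}
\end{equation}
for all but a proportion $O(1/R)$ of the points $d$.

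It remains to bound the terms of degree at least $D$. Put $\rho_1=n^{-2\delta}\ge\rho$.
The terms with $|\alpha|<1/\delta$ contribute $\lesssim R\rho_1$ to $\|\Psi\|_{\rho_1}$, by (\ref{psi}).
The other terms contribute $\lesssim n\rho_1^{1/\delta}=n^{-1}$, by Proposition \ref{coeff} (i) for $\lmb$ and $\lmb+d$.
Thus $\|\Psi\|_{\rho_1}\le1$ and $\|e^\Psi\|_{\rho_1}\le e$. It follows that
\[
|\LL(e^\Psi)-\Pi(d)|\le eM(\rho/\rho_1)^D=e\,n^{2D\delta-\eps/3}M\rho^{D-1}.
\]
Take $\delta$ so small that $(C_4+2D)\delta<\eps/3$. Then $\chi_{\lmb+d}(\mu_m)\ne0$ whenever (\ref{lower}) holds.

Averaging over the good $\lmb$, we find one $d$ such that $\chi_{\lmb+d}(\mu_m)\ne0$ for $(1-O(n^{-\delta}))p(n)$ good partitions $\lmb$.
Since $\lmb\mapsto\lmb+d$ is injective, the theorem follows.
\end{proof}

\section{Signs}
For signs we need an asymptotic formula, which we obtain by the saddle point method.
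It suffices to prove Theorem \ref{signs} along subsequences, so we assume that $I=\{t:m_t>0\}$ is independent of $n$ and nonempty.
We set $\xi_t=0$ for $t\notin I$, and all indices below run over $I$. Put
\[
\gamma=\max\bigl(n^{-1/4},\sqrt{\ev(m)/n}\,\bigr),\qquad
\tau_t=\frac{m_t}n\ \ (t\text{ odd}),\qquad\tau_t=\frac{m_t}{n\gamma}\ \ (t\text{ even}).
\]
Then $\tau_t\le n^{-\eps}$ for odd $t$, and $\tau_t\le\gamma\le n^{-\eps/2}$ for even $t$.
Call a series $g=\sum g_\alpha\xi^\alpha$, depending on $n$, \textit{negligible} if for every fixed $B$ and every $t$
\[
\sum_{\alpha:\ \alpha_t>0}|\alpha|^2\,|g_\alpha|\,B^{|\alpha|}\tau^\alpha=o(m_t).
\]

\begin{lem}\label{negl}
For typical $\lmb$, the series $\Phi_\lmb$ differs by a negligible series from
\[
n\sum_{t\text{ odd}}r_t\xi_t+n\sum_{t\text{ even}}\varphi_t\xi_t-\frac n2\sum_{s,t\text{ even}}q_{st}\xi_s\xi_t .
\]
\end{lem}

\begin{proof}
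We use Proposition \ref{coeff}.
For odd $t$ we have $n\tau_t=m_t$, and the sum in question is $\lesssim m_t(n^{-1/4}+n^{-\eps/2})$.
For even $t$ we have $n\tau_t=m_t/\gamma$. Write $\alpha=\ee_t+\beta$ and take out the factor $n\tau_t$.
The terms with $|\beta|\ge2/\eps$ contribute $\lesssim n^{-1}$.
Among the others, those with $\beta\ne0$ and $\ev(\beta)=0$ contribute $\lesssim n^{-1/4-\eps}$.
Those with $\beta=\ee_s$, $s$ even, contribute $\lesssim n^{-1/4}\gamma$.
The remaining ones have $\ev(\beta)\ge1$ and $|\beta|\ge2$, and contribute $\lesssim\gamma n^{-\eps/2}$.
All of these are $o(\gamma)$.
\end{proof}

Fix a small $\eta>0$. In case (iii) of Theorem \ref{signs} put $\mathfrak d=\varphi_2^2-4q_{22}m_2/n$.
We consider typical $\lmb$ such that
\begin{equation}
\eta\le n^{1/4}|\varphi_t|\le\eta^{-1}\ \ \text{for even }t,\qquad |\mathfrak d|\ge\eta n^{-1/2}\ \ \text{in case (iii)}.
\label{generic}
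\end{equation}
By Proposition \ref{coeff}, the limiting proportion of the excluded $\lmb$ tends to $0$ with $\eta$.
From here on constants may depend on $\eta$ and $\beta$, and $X\asymp Y$ means that $|X/Y|$ is bounded above and below by positive constants.

To such a $\lmb$ we attach a polynomial $\Phi^0$, its \textit{model}, and a point $\zeta^0$ at which $\xi_t\partial_t\Phi^0=m_t$ for all $t$.
In all cases the odd variables contribute $n\sum r_t\xi_t$ to $\Phi^0$, and $\zeta^0_t=m_t/(nr_t)$ for odd $t$.
The even variables contribute as follows.
\begin{itemize}
\item In case (i) we take $n\sum\varphi_t\xi_t$, and $\zeta_t^0=m_t/(n\varphi_t)$.
\item In case (ii) we take $-\frac n2\sum q_{st}\xi_s\xi_t$, and $\zeta^0_t=iy_t$, where $y$ minimizes $\frac n2\sum q_{st}y_sy_t-\sum m_t\log y_t$ on the positive orthant.
Thus $ny_t\sum_sq_{st}y_s=m_t$. Since all $q_{st}$ are positive, this gives $\sum y_s\asymp\gamma$ and then $y_t\asymp\tau_t$.
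\item In case (iii) we take $n\varphi_2\xi_2-\frac n2q_{22}\xi_2^2$, and $\zeta_2^0$ is a root of $\varphi_2\xi-q_{22}\xi^2=m_2/n$.
We choose the root of smaller modulus if $\mathfrak d>0$, and the root in the upper half-plane if $\mathfrak d<0$.
\end{itemize}
In every case $\zeta^0_t\asymp\tau_t$.
The quadratic terms omitted in case (i) and the linear terms omitted in case (ii) are negligible, so $\Phi_\lmb-\Phi^0$ is negligible by Lemma \ref{negl}.
We call the model \textit{real} in case (i), and in case (iii) with $\mathfrak d>0$. Otherwise we call it \textit{oscillating}; then $\Im\zeta_t^0$ is positive and $\asymp\tau_t$ for even $t$.

\begin{prop}\label{saddle}
Let $\Phi$ be a real series without constant term such that $\Phi-\Phi^0$ is negligible.
Then the equations $\xi_t\partial_t\Phi=m_t$ have a locally unique, nondegenerate solution $\zeta$ with $\zeta_t=(1+o(1))\zeta_t^0$.
Put $T=e^{\Phi(\zeta)}\zeta^{-m}\prod_tm_t^{-1/2}$. There is $c\asymp1$, depending only on the model, such that
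\[
[\xi^m]e^\Phi=\begin{cases}(c+o(1))\,T&\text{for a real model},\\ 2\Re\bigl((c+o(1))\,T\bigr)&\text{for an oscillating model}.\end{cases}
\]
For a real model, $\zeta$ is real and $c>0$.
\end{prop}

\begin{proof}
Put $\xi_t=\zeta_t^0e^{u_t}$ with $|u_t|\le1$.
The holomorphic map $u\mapsto(\xi_t\partial_t\Phi/m_t)_t$ differs by $o(1)$ from the corresponding map for $\Phi^0$, which is bounded and sends $0$ to $(1,\ldots,1)$.
We check that the Jacobian matrix of the latter at $0$ has a bounded inverse.
On the odd variables, and in case (i), it is the identity.
In case (ii) its even block is the identity plus $(q_{ts}y_s/\sum_{s'}q_{ts'}y_{s'})_{t,s}$. The second matrix is similar to a positive definite one, so the determinant is at least $1$.
In case (iii) the even block is
\[
J=n\zeta_2^0(\varphi_2-2q_{22}\zeta^0_2)/m_2=\pm n\zeta_2^0\sqrt{\mathfrak d}/m_2\asymp1.
\]
The inverse function theorem now gives $\zeta$. For a real model $\zeta$ is real by uniqueness.

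We apply Cauchy's formula on the torus $\xi_t=\zeta_te^{i\theta_t}$.
For a real model we integrate over $\Omega=[-\pi,\pi]^I$.
For an oscillating model let $s$ be an even index with $m_s$ maximal, so that $m_s\to\infty$, and let $\Omega\subset[-\pi,\pi]^I$ be the part where $\Im\xi_s>0$. The other half of the torus then gives the complex conjugate.
Write $\Phi(\zeta e^{i\theta})=\sum c_\alpha e^{i\alpha\cdot\theta}$ and $\Phi^0(\zeta^0e^{i\theta})=\sum c^0_\alpha e^{i\alpha\cdot\theta}$.
Since $\sum c_\alpha\alpha=m$, the contribution of $\Omega$ is
\[
e^{\Phi(\zeta)}\zeta^{-m}\int_\Omega e^{S(\theta)}\frac{d\theta}{(2\pi)^{|I|}},\qquad S(\theta)=\sum_\alpha c_\alpha\bigl(e^{i\alpha\cdot\theta}-1-i\alpha\cdot\theta\bigr).
\]
Define $S^0$ in the same way from the $c^0_\alpha$.
We have $\sum_{\alpha_t>0}|c_\alpha^0|=O(m_t)$, and hence $\sum_{\alpha_t>0}|\alpha|^2|c_\alpha-c_\alpha^0|=o(m_t)$. Therefore
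\begin{equation}
S(\theta)-S^0(\theta)=o\Bigl(\sum_tm_t\theta_t^2\Bigr).
\label{close}
\end{equation}

Next we claim that, for some constant $c_1>0$,
\begin{equation}
\Re S^0(\theta)\le-c_1\sum_tm_t\theta_t^2\qquad(\theta\in\Omega).
\label{decay}
\end{equation}
A variable which occurs only linearly in the model contributes $-m_t(1-\cos\theta_t)$.
In case (ii) all nonzero $c^0_\alpha$ are positive, and $c^0_{\ee_s+\ee_t}\asymp m_t$ for even $t$.
Since $|\theta_s|\le\frac\pi2+o(1)$ on $\Omega$, the terms with $\alpha=2\ee_s$ and $\alpha=\ee_s+\ee_t$ already give the claim.
In case (iii) put $X=\Re\xi$. On the circle $|\xi|=|\zeta_2^0|$, the real part of $\varphi_2\xi-\frac12q_{22}\xi^2$ is a constant minus $q_{22}(X-\varphi_2/2q_{22})^2$.
If $\mathfrak d<0$, then $\varphi_2/2q_{22}=\Re\zeta_2^0$.
If $\mathfrak d>0$, then $\varphi_2/2q_{22}$ lies beyond $\zeta_2^0$ on the real axis, at distance $\asymp n^{-1/4}$.
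Either way (\ref{decay}) follows.

By (\ref{close}) and (\ref{decay}), replacing $S$ by $S^0$ changes the integral by $o(\prod m_t^{-1/2})$.
So does replacing $\Omega$ by the domain $\Omega^0$ defined with $\zeta^0$ in place of $\zeta$. This proves the formula with
\[
c=\prod_tm_t^{1/2}\int_{\Omega^0}e^{S^0(\theta)}\frac{d\theta}{(2\pi)^{|I|}},
\]
which is real for a real model.

To estimate $c$, pass to a subsequence on which each $m_t$ is constant or tends to infinity, and rescale $\theta_t$ by $\sqrt{m_t}$ for the latter indices.
Along a further subsequence $S^0$ converges pointwise to
\[
-\mathcal Q+\sum_{m_t\text{ constant}}m_t(e^{i\theta_t}-1-i\theta_t),
\]
where $\mathcal Q$ is a quadratic form in the rescaled variables.
Here, in case (ii), we use $\sum c^0_\alpha\alpha=m$ and the fact that $c^0_{\ee_t+\ee_{t'}}\asymp m_tm_{t'}/\ev(m)$ tends to $0$ if $m_t$ and $m_{t'}$ are constant.
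By (\ref{decay}), $\mathcal Q$ has positive definite real part, and it is real for a real model.
By dominated convergence, $c$ tends to a nonzero Gaussian integral times the product of the numbers $e^{-m_t}m_t^{m_t}/m_t!$ over the constant $m_t$.
Thus $c\asymp1$, and $c>0$ for a real model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
If the model of $\lmb$ is real, Proposition \ref{saddle} shows that $\chi_\lmb(\mu_m)$ has the sign of $(\zeta^0)^m$.
As $r_t>0$ for odd $t$, this is $\prod_{t\text{ even}}(\sgn\varphi_t)^{m_t}$.
Letting $\eta\to0$ proves (i). It also follows that in case (iii) the value is positive when $\mathfrak d>0$.

Let $\mathcal S$ be the set of those $\lmb$ with an oscillating model which satisfy (\ref{generic}) and the halved inequalities of Lemma \ref{random} (i), have at least $R=\lfloor n^{1/3}\rfloor$ parts equal to $1$, and have $\lmb_1\ge\omega\sqrt n$.
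Here $\omega\to\infty$ so slowly that the last three conditions exclude only $o(p(n))$ partitions.

Fix $\lmb\in\mathcal S$. For $0\le j<R$ let $\lmb^{(j)}$ be obtained by moving $j$ boxes from the first column to the first row.
This changes $P_k$ by $\lesssim Rn^{(k-1)/2}$.
So all $\lmb^{(j)}$ are typical, and their coefficients $\varphi_t$ differ from those of $\lmb$ by $o(n^{-1/4})$.
Thus Proposition \ref{saddle} applies, with the single model attached to $\lmb$, to every convex combination $\Phi$ of the series $\Phi_{\lmb^{(j)}}$. Put
\[
\Theta(\Phi)=\Im\Bigl(\Phi(\zeta)-\sum_tm_t\log\zeta_t\Bigr),\qquad\Theta_j=\Theta(\Phi_{\lmb^{(j)}}),
\]
with fixed branches of the logarithms near $\zeta^0$. Then
\begin{equation}
\chi_{\lmb^{(j)}}(\mu_m)\ \text{ is a positive multiple of }\ \cos(\Theta_j+\arg c)+o(1).
\label{cosine}
\end{equation}

Let $\Psi=\Phi_{\lmb^{(j+1)}}-\Phi_{\lmb^{(j)}}$. Since $\zeta$ is a critical point, the derivative of $\Theta$ along the segment from $\Phi_{\lmb^{(j)}}$ to $\Phi_{\lmb^{(j+1)}}$ is $\Im\Psi(\zeta)$. We now estimate this.

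For odd $t$ we have $\zeta_t=m_t/\partial_t\Phi(\zeta)$, where $n^{-1}\partial_t\Phi(\zeta)=r_t+o(1)$.
By Proposition \ref{coeff} (i), the imaginary part of $n^{-1}\partial_t\Phi(\zeta)$ is $\lesssim\max_s|\Im\zeta_s|$.
Hence $\Im\zeta_t\lesssim n^{-\eps}\max_s|\Im\zeta_s|$. So the maximum is attained at an even index, and
\[
\max_s|\Im\zeta_s|\asymp\gamma,\qquad\Im\zeta_t\lesssim n^{-\eps}\gamma\quad(t\text{ odd}).
\]
As in (\ref{psi}), the coefficients of $\Psi$ of degree less than $4/\eps$ are $\lesssim1$.
The terms of higher degree contribute $\lesssim n^{-1}$ to $\Psi(\zeta)$, by Proposition \ref{coeff} (i).
It follows that
\[
\Im\Psi(\zeta)=\sum_{t\text{ even}}\Psi_{\ee_t}\Im\zeta_t+o(\gamma).
\]

Put $u=\lmb_1/\sqrt n$ and $v=\lmb'_1/\sqrt n$.
One move changes $n^{-(k-1)/2}P_k$ by $k(u^{k-1}-(-v)^{k-1})+o(1)$, and the numbers $n^{-(k+1)/2}P_k$ with $k\le K$ are bounded.
By Theorem \ref{known}, for even $t$,
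\[
\Psi_{\ee_t}=t(u^{t-1}+v^{t-1})+O\bigl((u+v)^{t-2}\bigr).
\]
Since $u\ge\omega\to\infty$, we conclude that, uniformly in $j$,
\[
\Theta_{j+1}-\Theta_j=(1+o(1))\Delta,\qquad\Delta=\sum_{t\text{ even}}t(u^{t-1}+v^{t-1})\Im\zeta_t^0 .
\]
Here $\Delta\lesssim\gamma$, so $\Delta\to0$. Also $\Delta$ is at least a positive constant times $\gamma\ge n^{-1/4}$, so $R\Delta\to\infty$.
Thus $\Theta_0,\ldots,\Theta_{R-1}$ are asymptotically equidistributed modulo $2\pi$.
By (\ref{cosine}), each sign occurs $(\frac12+o(1))R$ times among the $\chi_{\lmb^{(j)}}(\mu_m)$, uniformly in $\lmb\in\mathcal S$.

For each $j$ the map $\lmb\mapsto\lmb^{(j)}$ is injective.
Averaging over $j$, we see that each sign is taken at least $(\frac12-o(1))|\mathcal S|$ times on the set of all partitions $\lmb^{(j)}$ with $\lmb\in\mathcal S$.
In case (ii), letting $\eta\to0$ finishes the proof.

In case (iii) all these partitions have $\mathfrak d<0$, so they are distinct from those with a real model.
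By Proposition \ref{coeff}, $\varphi_2/\sqrt{q_{22}N/n}$ converges in law to a standard normal variable $G$.
Hence the probability that $\mathfrak d<0$ tends to $\varpi=\Pr(|G|<2\sqrt\beta)$.
Letting $\eta\to0$, we find that the proportion of negative values is at least $\varpi/2-o(1)$, and that of positive values is at least $\varpi/2+(1-\varpi)-o(1)$.
The two bounds add up to $1-o(1)$, which proves (iii).
\end{proof}

\end{document}
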